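\documentclass[12pt]{article}
\usepackage[a4paper, total={6.3in, 8.9in}]{geometry}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{A Next-Bit Analysis of INW for Permutation Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Cohen, Doron, and Goldgraber (2026) that the INW generator $\eps$-fools permutation read-once branching programs of length $n$ and width $w$ with seed length
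\[
O\left((\log w+\log(1/\eps))\cdot\log n\right).
\]
Instead of propagating an approximation error through the recursion tree, we show that a program cannot predict the next output bit, which involves just one root-to-leaf path. The loss along this path is paid for by a potential function. This is possible because of a gap property: a subprogram run on INW maps one set of states onto another either always or with probability at most $3/4$. The proof works for any expanders with spectral parameter $\lambda\le\eps/w^3$.
\end{abstract}

\tableofcontents

\section{Introduction}

A randomized space-bounded algorithm, on a fixed input, acts on its random bits as a \emph{read-once branching program} (BP). A \emph{pseudorandom generator} (PRG) for BPs therefore saves randomness in all such algorithms at once. For length $n$, width $w$ and error $\eps$, the generators of Nisan~\cite{Nis92} and of Impagliazzo, Nisan, and Wigderson~\cite{INW94} have seed length $O(\log(nw/\eps)\cdot\log n)$. The latter, called INW, doubles its output length $\log n$ times, each time running the previous generator on both endpoints of a random edge of an expander. Each doubling costs $O(\log(1/\lambda))$ seed bits, where $\lambda$ is the spectral parameter of the expander. The question is thus how large $\lambda$ may be.

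For \emph{permutation} BPs, in which reading a bit permutes the states, $\lambda$ need not depend on $n$. This was discovered by Kouck\'y, Nimbhorkar, and Pudl\'ak~\cite{KNP11}. De~\cite{De11} and Steinke~\cite{Ste12} improved the dependence on the width, the latter reaching seed length
\[
O\left((w^4\log w+\log(1/\eps))\cdot\log n\right).
\]
For the wider class of regular BPs, Braverman, Rao, Raz, and Yehudayoff~\cite{BRRY} (BRRY) obtained
\[
O\left((\log w+\log\log n+\log(1/\eps))\cdot\log n\right).
\]
Recently, Cohen, Doron, and Goldgraber~\cite{CDG26} (CDG) removed the $\log\log n$ term for permutation BPs, by proving that $\lambda=\eps/(32w^3)$ suffices.

\subsection{Our Result}

We give a simpler proof of the CDG theorem.

\begin{theorem}[\cite{CDG26}; informal]\label{thm:informal}
The INW generator, with suitable explicit expanders, $\eps$-fools permutation BPs of length $n$ and width $w$ using a seed of length
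\[
O\left((\log w+\log(1/\eps))\cdot\log n\right).
\]
\end{theorem}

The formal version, Theorem~\ref{thm:main}, needs only $\lambda\le\eps/w^3$.

CDG define forward and backward weights of subprograms, and bound both by invoking the BRRY weight lemma. They compare individual walks with the average walk in terms of these weights, and then prove by induction that the error on an interval is $O(\lambda)$ times the product of its two weights. Their induction has to control how the error of the left half perturbs the weight of the right half, which takes a further use of the induction hypothesis and of the weight lemma.

In our proof the two halves never both contribute an error term, so there is no such interaction to control. We need neither weights of subprograms nor the BRRY lemma. The only tool is expander mixing, whose proof we include.

\subsection{Other Related Work}

Hoza, Pyne, and Vadhan~\cite{HPV21} analyzed INW for permutation BPs of unbounded width with one accepting state, obtaining seed length $O((\log\log n+\log(1/\eps))\cdot\log n)$. They later showed~\cite{HPV24} that, outside extreme parameter ranges, an analysis that uses only the spectral parameters of the expanders cannot beat the seed length in Theorem~\ref{thm:informal}. Cheng and Wu~\cite{CW26} extended the CDG induction to tolerate sampling errors, and used it to derandomize regular BPs in polynomial time and small space.

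\subsection{Proof Idea}\label{sec:idea}

By a hybrid argument, the error of a generator is a sum over the layers $t$. The $t$-th term is the correlation between the $t$-th bit and the state that reads it, scaled by the influence of that bit on acceptance. The influences add up to $O(w^2)$, so it is enough to bound each correlation by $O(\lambda w)$.

Fix $t$ and descend from the root of the recursion to the $t$-th leaf. A step to the left is free. A step to the right passes over a block of layers, which acts on the current distribution $p$ of the state as a random permutation $\Pi$. By expander mixing, we may replace $\Pi p$ with its mean, at a cost of $\lambda$ times its standard deviation. We charge these costs to the potential
\[
\Psi(p)=\sum_{i<j}|p_i-p_j|,
\]
which starts at $w-1$. By passing to level sets we may take $p$ to be the indicator of a set, and then a one-line calculation shows that $\Psi$ drops by at least the \emph{variance} of $\Pi p$. This would not cover the \emph{standard deviation} if the variance were tiny but positive. The gap property rules that out: the variance is either $0$ or at least $1/4$. The same potential inequality, applied to single layers, also bounds the sum of the influences.

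Several of these ideas come from earlier work. The reduction to next-bit prediction is Yao's~\cite{Yao82}. The potential $\Psi$ is from BRRY, and our bound on the influences is an $\ell_2$ form of their weight lemma. Using this potential in both directions of time, together with vector-valued mixing, is the idea of CDG. Level sets are a standard tool for Markov chains~\cite{LS90,MP05}, and Cheng and Wu~\cite{CW26} use them with the same potential to count the random steps of an evolving-set process. The gap property is in the spirit of the analysis of derandomized squaring by Rozenman and Vadhan~\cite{RV05}, and case distinctions according to whether a subprogram mixes go back to~\cite{KNP11,De11,Ste12}. Our contribution is to use the gap property to apply the potential directly to \emph{pseudorandom} blocks, so that they never have to be compared with truly random ones.

\paragraph{Organization.}
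Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} contains the proof, followed by its extension to larger alphabets.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\norm{\cdot}$ is the Euclidean norm. The standard deviation of a random vector $X$ is
\[
\sigma(X)=\bigl(\EE\norm{X-\EE X}^2\bigr)^{1/2}.
\]
It is a seminorm in $X$, and $\sigma(X)^2\le\EE\norm{X}^2$. We regard a function on a finite set as a random variable by choosing its argument uniformly.

\subsection{Branching Programs}

\begin{definition}[Permutation BP]
A permutation BP $P$ of length $n$ and width $w$ consists of $w\times w$ permutation matrices $P_{t,b}$, for $t\in[n]$ and $b\in\{0,1\}$, a start state $s\in[w]$, and an accepting set $A\subseteq[w]$. For $y\in\{0,1\}^n$ write
\[
P(y)=P_{1,y_1}\cdots P_{n,y_n},\qquad P_{<t}(y)=P_{1,y_1}\cdots P_{t-1,y_{t-1}},
\]
where the empty product is the identity. The output of $P$ on $y$ is $e_s^\top P(y)\one_A\in\{0,1\}$.
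\end{definition}

A generator \emph{$\eps$-fools} $P$ if the expected output of $P$ changes by at most $\eps$ when a uniform $y$ is replaced with the generator's output on a uniform seed. A program of width $1$ is constant, so we assume $w\ge2$.

\subsection{Expander Graphs}

A regular undirected multigraph on $N$ vertices, with random-walk matrix $W$, is a \emph{$\lambda$-expander} if $W-J$ has operator norm at most $\lambda$, where every entry of $J$ is $1/N$. A \emph{random edge} $(x,z)$ consists of a uniform vertex $x$ and a uniform neighbor $z$ of $x$. Note that $z$ is uniform too. The next two facts are standard. The first is needed only to count seed bits, and the second is proved in Appendix~\ref{sec:missing}.

\begin{theorem}[see, e.g., \cite{MRSV19}]\label{thm:expanders}
For every $0<\lambda\le1/2$ there is an integer $r=O(\log(1/\lambda))$ such that, for every $m$, there is a $2^r$-regular $\lambda$-expander on $\{0,1\}^m$ whose neighbor function is computable in space $O(m+r)$.
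\end{theorem}

\begin{lemma}[Expander mixing]\label{lem:mixing}
Let $(x,z)$ be a random edge of a $\lambda$-expander on $V$, and let $\alpha,\beta\colon V\to\RR^k$. Then
\[
\bigl|\EE\langle\alpha(x),\beta(z)\rangle-\langle\EE\alpha,\EE\beta\rangle\bigr|\le\lambda\,\sigma(\alpha)\,\sigma(\beta).
\]
\end{lemma}

\subsection{The INW Generator}

The generator $G_0$ outputs its one-bit seed. For $h\ge1$, fix a $\lambda$-expander whose vertices are the seeds of $G_{h-1}$. A seed of $G_h$ is a vertex $x$ together with the label of an edge $(x,z)$, and the output is
\[
y=\bigl(G_{h-1}(x),\,G_{h-1}(z)\bigr)\in\{0,1\}^{2^h}.
\]
With expanders of degree $2^r$, the seed has $1+rh$ bits. For length $n$ we use $h=\lceil\log_2 n\rceil$. Padding with identity layers lets us assume that $n=2^h$.

If $P$ has length $2^h\ge2$, we denote its two halves by $P^L$ and $P^R$. For $y$ as above,
\begin{equation}\label{eq:split}
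P(y)=L(x)R(z),\qquad\text{where}\quad L(x)=P^L(G_{h-1}(x)),\quad R(z)=P^R(G_{h-1}(z)).
\end{equation}

\section{Proof of Main Result}\label{sec:main}

Here is the formal version of Theorem~\ref{thm:informal}.

\begin{theorem}\label{thm:main}
Let $n\ge1$, $w\ge2$ and $0<\eps\le1$. The INW generator built from any $\lambda$-expanders with $\lambda\le\eps/w^3$ $\eps$-fools all permutation BPs of length $n$ and width $w$. With the expanders of Theorem~\ref{thm:expanders} and $\lambda=\eps/w^3$, it is explicit and has seed length $O((\log w+\log(1/\eps))\cdot\log n)$.
\end{theorem}

We prove the gap property in Section~\ref{sec:gap} and the potential inequality in Section~\ref{sec:potential}. In Section~\ref{sec:error} we deduce unpredictability, and from it the theorem. Until the last step, all we use about $\lambda$ is that $\lambda\le1/8$.

\subsection{The Gap Property}\label{sec:gap}

\begin{definition}
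A random $w\times w$ permutation matrix $\Pi$ is \emph{gapped} if, for all $u,u'\in\{0,1\}^w$, the probability that $\Pi u=u'$ is either $1$ or at most $3/4$.
\end{definition}

Since $\Pi^\top=\Pi^{-1}$, the transpose of a gapped matrix is gapped. A single layer $P_{t,b}$ with uniform $b$ is gapped, as the probability is $0$, $1/2$ or $1$.

\begin{lemma}\label{lem:gap}
Let $\lambda\le1/8$, let $P$ be a permutation BP of length $2^h$, and let $y$ be the output of $G_h$ on a uniform seed. Then $P(y)$ is gapped.
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=0$ being a single layer. For $h\ge1$, the matrices $L(x)$ and $R(z)$ of \eqref{eq:split} are gapped by induction, and the event $P(y)u=u'$ is the event
\[
L(x)^\top u'=R(z)u.
\]
If one side is constant, we are done because the matrix on the other side is gapped.

Otherwise, the distributions $\mu$ and $\nu$ of the two sides give probability at most $3/4$ to each point. If $m$ is the largest entry of $\mu$, then $\norm{\mu}^2\le\min\{m,\,m^2+(1-m)^2\}$. Using the first bound for $m\le1/2$ and the second for $1/2\le m\le3/4$, we get $\norm{\mu}^2\le5/8$, and likewise $\norm{\nu}^2\le 5/8$. Apply Lemma~\ref{lem:mixing} with $\alpha(x)$ and $\beta(z)$ the standard basis vectors indexed by the values of the two sides. It shows that the event has probability at most $\langle\mu,\nu\rangle+\lambda\le5/8+1/8=3/4$.
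\end{proof}

\subsection{The Potential Inequality}\label{sec:potential}

Recall the seminorm $\Psi(p)=\sum_{i<j}|p_i-p_j|$ on $\RR^w$. On the indicator of a set of size $k$, its value is $k(w-k)$.

\begin{lemma}\label{lem:potential}
If $\Pi$ is gapped and $p\in[0,1]^w$, then
\[
\sigma(\Pi p)+2\Psi(\EE\,\Pi p)\le2\Psi(p).
\]
\end{lemma}

\begin{proof}
Suppose first that $p\in\{0,1\}^w$ has $k$ ones, and put $X=\Pi p$ and $a=\EE X$. Then $\sum_i a_i=k$ and $\sigma(X)^2=\sum_i a_i(1-a_i)$. Since $|a_i-a_j|\le a_i(1-a_j)+a_j(1-a_i)$,
\[
\sigma(X)^2+\Psi(a)\le\sum_{i,j}a_i(1-a_j)=k(w-k)=\Psi(p).
\]
So it suffices to show that $\sigma(X)\le2\sigma(X)^2$, which is clear if $X$ is constant. If it is not, then by the gap an independent copy $X'$ differs from $X$ with probability at least $1/4$. When they differ, they differ in at least two coordinates, as both have $k$ ones. Hence $\sigma(X)^2=\frac12\EE\norm{X-X'}^2\ge1/4$, as needed.

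For general $p$, let $p^\theta$ be the indicator of $\{i:p_i>\theta\}$. Then $p=\int_0^1p^\theta\,d\theta$ and $\Psi(p)=\int_0^1\Psi(p^\theta)\,d\theta$. The left side of the claimed inequality is convex in $p$, so the inequality follows by averaging over $\theta$.
\end{proof}

\subsection{Error Analysis}\label{sec:error}

We now bound the correlation between a bit and the state that reads it.

\begin{proposition}[Unpredictability]\label{prop:next}
Let $\lambda$, $P$ and $y$ be as in Lemma~\ref{lem:gap}. For all $t\in[2^h]$, $p\in[0,1]^w$ and $v\in\RR^w$,
\[
\Bigl|\EE\bigl[(-1)^{y_t}\,p^\top P_{<t}(y)\,v\bigr]\Bigr|\le2\lambda\,\Psi(p)\,\norm{v}.
\]
\end{proposition}

\begin{proof}
We use induction on $h$. For $h=0$ the expectation is zero. If $h\ge1$ and $t\le2^{h-1}$, the claim is the induction hypothesis for $P^L$. Otherwise, let $t'=t-2^{h-1}$. The expectation equals $\EE\langle\alpha(x),\beta(z)\rangle$, where
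\[
\alpha(x)=L(x)^\top p,\qquad
\beta(z)=(-1)^{G_{h-1}(z)_{t'}}\,P^R_{<t'}(G_{h-1}(z))\,v.
\]
Permutations preserve norms, so $\sigma(\beta)\le\norm{v}$. Since $\EE\alpha\in[0,1]^w$, the induction hypothesis for $P^R$ gives $|\langle\EE\alpha,\EE\beta\rangle|\le2\lambda\Psi(\EE\alpha)\norm{v}$. Thus, by Lemma~\ref{lem:mixing},
\[
\bigl|\EE\langle\alpha(x),\beta(z)\rangle\bigr|
\le\lambda\bigl(\sigma(\alpha)+2\Psi(\EE\alpha)\bigr)\norm{v}
\le2\lambda\,\Psi(p)\,\norm{v}.
\]
The last step is Lemma~\ref{lem:potential} for $L(x)^\top$, which is gapped by Lemma~\ref{lem:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $\lambda\le\eps/w^3\le1/8$. Set $q_n=\one_A$, and for $t=n,\ldots,1$ set
\[
q_{t-1}=\tfrac12(P_{t,0}+P_{t,1})\,q_t\in[0,1]^w,\qquad v_t=\tfrac12(P_{t,0}-P_{t,1})\,q_t.
\]
Then $e_s^\top q_0$ is the acceptance probability on a uniform input. Since $P_{t,b}\,q_t=q_{t-1}+(-1)^bv_t$, telescoping gives
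\begin{equation}\label{eq:hybrid}
P(y)\one_A-q_0=\sum_{t=1}^n(-1)^{y_t}P_{<t}(y)\,v_t\qquad\text{for every }y.
\end{equation}
For a uniform bit $b$, Lemma~\ref{lem:potential} gives $\norm{v_t}=\sigma(P_{t,b}\,q_t)\le2\Psi(q_t)-2\Psi(q_{t-1})$. Therefore $\sum_t\norm{v_t}\le2\Psi(\one_A)\le w^2/2$.

Now multiply \eqref{eq:hybrid} on the left by $e_s^\top$ and average over the generator's output $y$. By Proposition~\ref{prop:next}, the error of the generator is at most
\[
2\lambda\,\Psi(e_s)\sum_{t=1}^n\norm{v_t}\le\lambda(w-1)w^2\le\eps.
\]
With the expanders of Theorem~\ref{thm:expanders}, the seed length is $1+r\lceil\log_2n\rceil$ with $r=O(\log(w/\eps))$.
\end{proof}

\subsection{BPs with Larger Alphabet}

CDG also treat programs over an alphabet $[d]$, where $G_0$ outputs a uniform symbol, and show that $\lambda=\eps/(32d^2w^3)$ suffices. Our proof covers this setting with a linear dependence on $d$.

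\begin{theorem}
Let $d,w\ge2$ and $0<\eps\le1$. If $\lambda\le2\eps/(dw^3)$, then the INW generator over $[d]$ $\eps$-fools permutation BPs over $[d]$ of width $w$ and any length.
\end{theorem}

\begin{proof}
Put $\gamma=1/(2d)$ and $c=\sqrt{2d}$, so that $\gamma\le1/4$ and $\lambda\le\gamma/2$. Replace $3/4$ with $1-\gamma$ in the definition of a gapped matrix. A single layer is still gapped, since its probabilities are multiples of $1/d$. In Lemma~\ref{lem:gap}, the final bound becomes $(1-\gamma)^2+\gamma^2+\lambda\le1-\gamma$. In Lemma~\ref{lem:potential}, a nonconstant $X$ has $\sigma(X)^2\ge\gamma$, so the lemma holds with $c$ in place of $2$.

In Proposition~\ref{prop:next}, replace $(-1)^{y_t}v$ with $v(y_t)$, where $v\colon[d]\to\RR^w$ has mean zero. Each output symbol of the generator is uniform, so $\EE\norm{\beta}^2=\sigma(v)^2$, and the same induction gives the bound $c\lambda\Psi(p)\sigma(v)$. Finally, take $q_{t-1}=\EE_bP_{t,b}\,q_t$ and $v_t(b)=P_{t,b}\,q_t-q_{t-1}$. Then \eqref{eq:hybrid} holds with summands $P_{<t}(y)v_t(y_t)$, and $\sum_t\sigma(v_t)\le c\Psi(\one_A)$. The error is at most $c^2\lambda\Psi(e_s)\Psi(\one_A)\le d\lambda w^3/2\le\eps$.
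\end{proof}

\appendix

\section{Missing Proofs}\label{sec:missing}

\begin{proof}[Proof of Lemma~\ref{lem:mixing}]
Since $x$ and $z$ are both uniform, neither side changes if we subtract the means from $\alpha$ and $\beta$. So assume that both means are zero, and view $\alpha$ and $\beta$ as $N\times k$ matrices, where $N=|V|$. Then $J\beta=0$, and in terms of the Frobenius inner product and norm,
\[
\bigl|\EE\langle\alpha(x),\beta(z)\rangle\bigr|
=\frac1N\bigl|\langle\alpha,(W-J)\beta\rangle_F\bigr|
\le\frac{\lambda}{N}\norm{\alpha}_F\norm{\beta}_F
=\lambda\,\sigma(\alpha)\,\sigma(\beta).\qedhere
\]
\end{proof}

\end{document}
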